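\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qand}{\quad\textrm{and}\quad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{question}{Question}

\begin{document}

\title{Patterns of powers in amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider configurations $g,g_1^{z_1}g,\ldots,g_\ell^{z_\ell}g$ in sets of positive density in a countable amenable group, where $g_1,\ldots,g_\ell$ are arbitrary elements. Frantzikinakis has proposed an extension of the polynomial Szemer\'edi theorem to all amenable groups, in which $z_i=m+p_i(n)$. We show that this extension is false, already for $p_i(n)=in$ in an elementary amenable group with two generators.

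The proof has two parts. The first is a transfer principle: a set of exponents is unavoidable in all amenable groups if and only if it is a set of recurrence for all tuples of transformations which generate a hyperfinite equivalence relation. The second is the construction of a hyperfinite tuple for which recurrence along arithmetic progressions fails.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General comments}
The polynomial Szemer\'edi theorem of V. Bergelson and A. Leibman \cite{BL96} says that if $p_1,\ldots,p_\ell$ are integer polynomials which vanish at zero, then every set of integers of positive upper density contains
\[
a,\ a+p_1(n),\ \ldots,\ a+p_\ell(n)
\]
for some $a\in\bZ$ and $n\geq1$. Density makes sense in every countable \emph{amenable} group $G$, that is, in every countable group which has a \emph{left F\o lner sequence}. This is a sequence $(F_j)$ of non-empty finite sets with $|gF_j\triangle F_j|/|F_j|\to0$ for all $g\in G$. The \emph{upper density} of $E\subset G$ along a sequence $(F_j)$ of non-empty finite sets is
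\[
\overline d(E)=\varlimsup_j\frac{|E\cap F_j|}{|F_j|}.
\]
One may thus attach an element $g_i\in G$ to each polynomial, and look for configurations $g,g_1^{p_1(n)}g,\ldots,g_\ell^{p_\ell(n)}g$ in sets of positive upper density along a left F\o lner sequence.

A theorem of A. Leibman \cite{Le} provides such configurations when the elements $g_i$ generate a \emph{nilpotent} group. Some algebraic hypothesis is needed. Bergelson and Leibman \cite{BL02} gave measure-preserving transformations $T$ and $S$ generating a \emph{solvable} group, and a set $A$ of positive measure, such that $A\cap T^{-n}A\cap S^{-n}A$ is null for every $n\geq1$.

The situation improves markedly if a second variable is added to the exponents. Q. Chu and N. Frantzikinakis \cite{CF} proved that for \emph{arbitrary} measure-preserving transformations $T_i$ of a probability space and bounded functions $f_i$, the averages of
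\[
f_1\big(T_1^{m+p_1(n)}x\big)\cdots f_\ell\big(T_\ell^{m+p_\ell(n)}x\big)
\]
converge almost everywhere, provided that the range of $n$ grows slowly enough compared with that of $m$. In his list of open problems \cite{Fr}, Frantzikinakis asks for the matching recurrence theorem: if the polynomials $p_i$ are distinct and vanish at zero, and $\mu(A)>0$, then one should have
\begin{equation}\label{rec}
\mu\Big(A\cap\bigcap_{i=1}^\ell T_i^{-(m+p_i(n))}A\Big)>0\quad\textrm{for some $m,n\geq1$}.
\end{equation}
The application which he draws from it is a polynomial Szemer\'edi theorem for \emph{all} amenable groups: for arbitrary $g_1,\ldots,g_\ell\in G$, every set of positive upper density along a F\o lner sequence should contain
\begin{equation}\label{conf}
g,\ g_1^{m+p_1(n)}g,\ \ldots,\ g_\ell^{m+p_\ell(n)}g\quad\textrm{for some $g\in G$ and $m,n\geq1$}.
\end{equation}
Both statements hold for rationally independent polynomials, by work of N. Frantzikinakis and P. Zorin-Kranich \cite{FZ}, and \eqref{rec} holds when all of the transformations are weakly mixing \cite{CF}. In this paper we disprove \eqref{conf}, the weaker of the two statements.

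\subsection{Unavoidable patterns}
It will be convenient to allow arbitrary sets of exponents.

\begin{definition}[Unavoidable pattern]
A set $P\subset\bZ^\ell$ is \emph{unavoidable} in a countable amenable group $G$ if, for all $g_1,\ldots,g_\ell\in G$ and every $E\subset G$ of positive upper density along some left F\o lner sequence, there are $z\in P$ and $g\in G$ with
\[
g,\ g_1^{z_1}g,\ \ldots,\ g_\ell^{z_\ell}g\in E.
\]
\end{definition}

A group is \emph{(locally finite)-by-cyclic} if it has a locally finite normal subgroup with cyclic quotient. Such groups are elementary amenable. Our main result shows that arithmetic progressions of exponents can be avoided in one of them.

\begin{theorem}[Failure in an amenable group]\label{main}
Let $\ell=120002$. There exist a (locally finite)-by-cyclic group $G$ with two generators, elements $g_1,\ldots,g_\ell\in G$ and $\alpha>0$ with the following property. Along every sequence of non-empty finite subsets of $G$, in particular along every F\o lner sequence, there is a set $E\subset G$ with $\overline d(E)\geq\alpha$ which contains no configuration
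\[
g,\ g_1^{m+n}g,\ g_2^{m+2n}g,\ \ldots,\ g_\ell^{m+\ell n}g
\]
with $g\in G$ and $(m,n)\in\bZ^2\setminus\{(0,0)\}$.
\end{theorem}

\begin{remark}
We have not tried to make $\ell$ small. Since the sequence of finite sets and the signs of $m$ and $n$ are arbitrary, we can pass to inverses and obtain the same result with the powers placed to the right of $g$.
\end{remark}

\subsection{A transfer principle}
A counterexample to \eqref{rec} does not by itself say anything about \eqref{conf}, since the transformations have no reason to generate an amenable group. Our first task is to determine exactly what amenability adds.

By a \emph{system} we mean a standard Borel probability space $(X,\mu)$ together with measure-preserving Borel automorphisms $T_1,\ldots,T_\ell$. Its \emph{graph} has vertex set $X$, and an edge between $\omega$ and $T_i\omega$ for every $\omega$ and $i$.

\begin{definition}[Hyperfinite system]\label{hyp}
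A system is \emph{hyperfinite} if for every $\eps>0$ there is a Borel set $Z$ with $\mu(Z)\leq\eps$ such that the connected components of the graph induced on $X\setminus Z$ have uniformly bounded size.
\end{definition}

This is the usual notion of hyperfiniteness, modulo null sets, for the equivalence relation generated by the transformations. It concerns only the orbits, and the transformations of a hyperfinite system may well generate a free group. Nevertheless, it is the only restriction that amenability imposes on patterns of powers.

\begin{theorem}[Transfer Principle]\label{transfer}
For a set $P\subset\bZ^\ell$, the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $P$ is unavoidable in every countable amenable group.
\item $P$ is unavoidable in every (locally finite)-by-cyclic group with two generators.
\item For every hyperfinite system and every Borel set $A$ with $\mu(A)>0$, there is $z\in P$ with $\mu(A\cap T_1^{-z_1}A\cap\ldots\cap T_\ell^{-z_\ell}A)>0$.
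\end{enumerate}
\end{theorem}

\subsection{A hyperfinite system without recurrence}
Most of the paper is devoted to the following construction.

\begin{theorem}[Failure for a hyperfinite system]\label{system}
Let $\ell=120002$. There exist a hyperfinite system $(X,\mu,T_1,\ldots,T_\ell)$ and a Borel set $A$ with $\mu(A)>0$ such that
\[
A\cap\bigcap_{i=1}^\ell T_i^{-(m+in)}A=\emptyset\quad\textrm{for all $(m,n)\in\bZ^2\setminus\{(0,0)\}$}.
\]
\end{theorem}

Each $T_i$ will rotate infinitely many circles by random frequencies, which come in generations of growing size. Say that an integer $z$ is \emph{confined} by a list $\beta$ of frequencies if $z\beta$ is close to zero modulo one on average. A return to a small ball confines the return time, but small balls have small measure, so we can afford this only for the first generation.

For later generations we use a condition which holds with probability very close to one, namely that the mean distance of the phases from zero is about $1/4$. Every circle is given a frequency from generation $k$. On circles whose phase happens to be near zero, we add a combination of frequencies from generation $k+1$. If the return time is confined by generation $k$ but not by generation $k+1$, then these phases move away from zero while the others stay put, and the mean distance becomes too large. The old frequencies conceal which circles were singled out, and this is why the rotation preserves the measure. Two consecutive terms of a progression determine all of its terms, so a list confined by two of the transformations can be used by all of the others. This keeps the supply of frequencies growing.

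Finally, we let the frequencies shrink from one generation to the next. They shrink fast enough to make the system hyperfinite, but slowly enough that no non-zero integer is confined by every generation.

Several of the tools are borrowed. Sets defined by an average over many circles go back to I. K\v{r}\'i\v{z} \cite{Kr} and I. Ruzsa \cite{Ru}, and the use of sparse random matrices as codes goes back to R. Gallager \cite{Ga}. The groups in Section \ref{sec:transfer} are in the spirit of the two-generator permutation groups of B. H. Neumann \cite{Ne}.

Our argument gives no control over the finite subgroups of $G$, and it leaves the following open.

\begin{question}
Does \eqref{conf} hold in every countable \emph{solvable} group?
\end{question}

\subsection{Organization of the paper}
In Section \ref{sec:transfer} we prove the Transfer Principle and deduce Theorem \ref{main} from Theorem \ref{system}.

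In Section \ref{sec:code} we produce the integer matrices which combine the frequencies, and in Section \ref{sec:construction} we define the system and the set $A$.

In Section \ref{sec:fail} we show that recurrence fails, and in Section \ref{sec:hyp} we show that the system is hyperfinite.

\section{Proof of the Transfer Principle}\label{sec:transfer}

Both results of this section rest on the following proposition.

\begin{proposition}[Realization in a group]\label{real}
Let $(X,\mu,T_1,\ldots,T_\ell)$ be a hyperfinite system and let $A$ be a Borel set with $\mu(A)>0$. There exist a (locally finite)-by-cyclic group $G$ with two generators and $g_1,\ldots,g_\ell\in G$ with the following property. Along every sequence of non-empty finite subsets of $G$, there is a set $E$ with $\overline d(E)\geq\mu(A)/(2\ell)$ such that, for all $g\in G$ and $z\in\bZ^\ell$,
\[
g,\,g_1^{z_1}g,\ldots,g_\ell^{z_\ell}g\in E\quad\Longrightarrow\quad A\cap\bigcap_{i=1}^\ell T_i^{-z_i}A\neq\emptyset.
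\]
\end{proposition}

Theorem \ref{main} follows by applying this proposition to the system and the set in Theorem \ref{system}.

\begin{proof}[Proof of Theorem \ref{transfer}]
Clearly (i) implies (ii). Suppose that (iii) fails for a hyperfinite system and a set $A$. After removing countably many null sets from $A$, we may assume that $A\cap\bigcap_iT_i^{-z_i}A$ is empty for all $z\in P$. Then (ii) fails by Proposition \ref{real}.

It remains to derive (i) from (iii), which we do by Furstenberg's correspondence argument. Let $E\subset G$ have positive upper density along a left F\o lner sequence $(F_j)$. The group $G$ acts on $X=\{0,1\}^G$ by $(g\xi)(u)=\xi(ug)$. Put $A=\{\xi:\xi(e)=1\}$, so that $g1_E\in A$ if and only if $g\in E$. A suitable weak$^*$ limit point $\mu$ of the measures $|F_j|^{-1}\sum_{g\in F_j}\delta_{g1_E}$ is invariant and satisfies $\mu(A)>0$. Let $T_i$ be the action of $g_i$.

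By the theorem of Ornstein and Weiss \cite{OW} (see also \cite{CFW}), the orbit relation of a measure-preserving action of a countable amenable group is, off an invariant null set, an increasing union of Borel equivalence relations $\mathcal R_k$ with finite classes. Let $Z$ consist of this null set and of the points $\omega$ whose $\mathcal R_k$-class either misses some $T_i\omega$ or has more than $b$ elements. Then $\mu(Z)$ is as small as we like if first $k$ and then $b$ are large, and the components of $X\setminus Z$ have at most $b$ elements. So the system is hyperfinite.

By (iii), the clopen set $A\cap\bigcap_iT_i^{-z_i}A$ has positive measure for some $z\in P$. It therefore contains a point $g1_E$, and then $g,g_1^{z_1}g,\ldots,g_\ell^{z_\ell}g\in E$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{real}]
For every $r\geq1$, choose a Borel set $Z_r$ and an integer $b_r$ such that
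\[
\mu(Z_r)\leq\frac{2^{-r-1}\mu(A)}{\ell(2r+1)}
\]
and the components of $X\setminus Z_r$ have at most $b_r$ elements. Define
\[
B=A\setminus\bigcup_{r\geq1}\ \bigcup_{i=1}^\ell\ \bigcup_{|k|\leq r}T_i^kZ_r.
\]
Then $\mu(B)\geq\mu(A)/2$. Moreover, if $a\in B$, then all of the points $T_i^ka$ with $1\leq i\leq\ell$ and $|k|\leq r$ avoid $Z_r$, and hence they lie in the component of $a$ in $X\setminus Z_r$.

We read the index $i$ modulo $\ell$, and equip $Y=X\times\bZ/\ell\bZ$ with the product $\nu$ of $\mu$ and the uniform measure. Define two measure-preserving bijections of $Y$ by
\[
t(\omega,i)=(T_i\omega,i)\qand
c(\omega,i)=\begin{cases}(\omega,i+1)&\textrm{if $\omega\in B$},\\(\omega,i)&\textrm{if $\omega\notin B$},\end{cases}
\]
and let $G$ be the group which they generate.

The elements $c_k=t^{-k}ct^k$, for $k\in\bZ$, generate a normal subgroup of $G$ with cyclic quotient. We claim that this subgroup is locally finite. Fix $r\geq1$ and let $|k|\leq r$. The map $c_k$ fixes $(\omega,i)$ unless $a=T_i^k\omega$ belongs to $B$, in which case it sends
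\[
(\omega,i)=(T_i^{-k}a,i)\quad\textrm{to}\quad(T_{i+1}^{-k}a,i+1).
\]
Both first coordinates lie in the component of $a$ in $X\setminus Z_r$. Hence every orbit of the group $H_r=\langle c_k:|k|\leq r\rangle$ has at most $\ell b_r$ elements. Since $H_r$ acts faithfully, its homomorphisms into the symmetric group of degree $\ell b_r$ separate its elements. Since $H_r$ is finitely generated, there are only finitely many of these homomorphisms. Thus $H_r$ is finite, which proves the claim.

Put $g_i=c^{-i}tc^i$ and $\tilde B=B\times\{0\}$. For $\omega\in B$ and $z\in\bZ$ we have $g_i^z(\omega,0)=c^{-i}(T_i^z\omega,i)$. As $c$ does not change the first coordinate,
\begin{equation}\label{return}
g_i^z(\omega,0)\in\tilde B\quad\Longrightarrow\quad T_i^z\omega\in B.
\end{equation}
For $\xi\in Y$, let $E_\xi=\{g\in G:g\xi\in\tilde B\}$. Along any sequence $(F_j)$ of non-empty finite sets, Fatou's lemma gives
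\[
\int_Y\overline d(E_\xi)\,d\nu(\xi)\geq\varlimsup_j\int_Y\frac{|E_\xi\cap F_j|}{|F_j|}\,d\nu(\xi)=\nu(\tilde B)\geq\frac{\mu(A)}{2\ell}.
\]
So some $E=E_\xi$ has the required upper density. If $g$ and all of the $g_i^{z_i}g$ lie in $E$, then $g\xi=(\omega,0)$ for some $\omega\in B$, and \eqref{return} shows that $\omega\in A\cap\bigcap_iT_i^{-z_i}A$.
\end{proof}

\section{Sparse codes on tori}\label{sec:code}

Let $\bT=\bR/\bZ$. For $u$ in $\bR$ or $\bT$ we write $\|u\|$ for the distance to the nearest integer. For a vector $u$ with $N$ coordinates we write
\[
\|u\|=\frac1N\sum_{j=1}^N\|u_j\|.
\]
This quantity satisfies the triangle inequality.

We shall repeatedly use Hoeffding's inequality \cite{Ho}: the mean of $R$ independent random variables with values in an interval of length $\lambda$ exceeds its expectation by $\tau$ or more with probability at most $\exp(-2R\tau^2/\lambda^2)$. The same bound holds for deviations downwards.

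The point of the next lemma is that the ratio $C$ between the numbers of rows and columns is only logarithmic in the precision, and does not depend on $N$.

\begin{lemma}\label{code}
Let $0<\delta<1/2$ be such that $h=4\delta^{-2}$ is an integer, and let $C>9\log(100h)$ be an integer. For every $N\geq1$ there is a $CN\times N$ matrix $L$ of non-negative integers, with row sums at most $h$, such that for all $u\in\bT^N$,
\[
\|Lu\|\leq\frac1{15}\quad\Longrightarrow\quad\|u\|\leq\delta.
\]
\end{lemma}

\begin{proof}
We choose the rows independently. Each row is a sum of $h$ independent random vectors, each of which is zero with probability $1/2$ and is otherwise a uniformly chosen standard basis vector.

Fix $v\in\bT^N$ with $\|v\|\geq\delta/2$. The product formula for the cosine gives $|\cos\pi y|\leq1-4\|y\|^2$. Hence every coordinate $W$ of $Lv$ satisfies
\[
\big|\mathbb E\,e^{2\pi\sqrt{-1}\,W}\big|\leq\Big(\frac1N\sum_{j=1}^N|\cos\pi v_j|\Big)^h\leq\big(1-4\|v\|^2\big)^h\leq e^{-4}<\frac1{50}.
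\]
By Hoeffding's inequality with $\lambda=2$ and $\tau=0.48$, the mean of $\cos2\pi W$ over the $CN$ coordinates is less than $1/2$, except with probability at most $e^{-CN/9}$. When this mean is less than $1/2$, we have $\|Lv\|>1/(4\pi)$, because $1-\cos2\pi y\leq2\pi\|y\|$.

There are $(100h)^N$ points in $\bT^N$ whose coordinates are multiples of $1/(100h)$, and $(100h)^Ne^{-CN/9}<1$. We can therefore fix $L$ so that $\|Lv\|>1/(4\pi)$ for all such points $v$ with $\|v\|\geq\delta/2$.

Now let $\|u\|>\delta$, and choose a point $v$ of this grid which is within $1/(200h)$ of $u$ in every coordinate. Then $\|v\|\geq\delta/2$, and so
\[
\|Lu\|\geq\|Lv\|-\frac1{200}>\frac1{4\pi}-\frac1{200}>\frac1{15}.\qedhere
\]
\end{proof}

\section{Construction of the system}\label{sec:construction}

\subsection{Parameters}
We fix
\[
C=500,\quad Q=120C+1,\quad\ell=2Q=120002,\quad\delta=\frac1{7200\,\ell}\qand h=4\delta^{-2}.
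\]
Then $100h<3\cdot10^{20}$, so $9\log(100h)<430<C$ and Lemma \ref{code} applies. We divide the indices $1,\ldots,\ell$ into the $Q$ pairs $\{2q-1,2q\}$, and write $q(i)$ for the number of the pair which contains $i$.

Let $N\geq h$ be a large integer, to be chosen in Lemma \ref{positive}. For $k\geq0$ we set
\[
N_k=2^kN,\quad R_k=CN_{k+1},\quad M_k=(Q-1)N_k=60R_k,
\]
and we define $w_0=1$ and $w_{k+1}=w_k/N_k^2$. Note that $hw_{k+1}\leq w_k$. Let $L_k$ be an $R_k\times N_{k+1}$ matrix as in Lemma \ref{code}.

For $x\in\bT^{M_k}$, put
\[
\sigma(x)=\big\{s\in\{1,\ldots,M_k\}:\|x_s\|<1/60\big\}.
\]
We define an $M_k\times N_{k+1}$ matrix $L_k(x)$, which depends only on $\sigma(x)$. If $|\sigma(x)|\geq R_k$, then we place the rows of $L_k$, in order, in the first $R_k$ positions of $\sigma(x)$, and we let all other rows vanish. If $|\sigma(x)|<R_k$, then $L_k(x)=0$.

\subsection{The transformations}
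A point $\omega\in X$ consists of the \emph{frequencies}
\[
\beta_{k,q}\in[0,w_k)^{N_k},\quad k\geq0,\ 1\leq q\leq Q,
\]
and the \emph{phases}
\[
y_i\in\bT^{N_0}\qand x_{k,i}\in\bT^{M_k},\quad k\geq0,\ 1\leq i\leq\ell.
\]
Under $\mu$, all coordinates are independent and uniformly distributed.

Let $\gamma_{k,i}\in[0,w_k)^{M_k}$ be the concatenation of the vectors $\beta_{k,q}$ with $q\neq q(i)$, and define
\begin{equation}\label{theta}
\theta_{k,i}=\gamma_{k,i}+L_k(x_{k,i})\,\beta_{k+1,q(i)}\pmod{w_k},
\end{equation}
where every coordinate is reduced to the interval $[0,w_k)$.

Fix $i$. Let $\Psi_i:X\to X$ replace $\gamma_{k,i}$ by $\theta_{k,i}$ for all $k$, and leave the other coordinates unchanged. This map rotates the coordinates of each $\gamma_{k,i}$ modulo $w_k$, by amounts which depend only on coordinates that $\Psi_i$ does not change. It is therefore a measure-preserving Borel automorphism. For the same reason, so is the map $S_i$ which adds $\beta_{0,q(i)}$ to $y_i$, and adds $\gamma_{k,i}$ to $x_{k,i}$ for all $k$. We set
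\[
T_i=\Psi_i^{-1}S_i\Psi_i.
\]
The transformation $T_i$ preserves the vectors $\theta_{k,i}$ and $\beta_{k,q(i)}$, as well as the phases $y_j$ and $x_{k,j}$ with $j\neq i$. For $z\in\bZ$, the power $T_i^z$ acts on the remaining phases by
\begin{equation}\label{rotate}
y_i\mapsto y_i+z\beta_{0,q(i)}\qand x_{k,i}\mapsto x_{k,i}+z\theta_{k,i}.
\end{equation}
On the remaining frequencies, $T_i$ acts by
\begin{equation}\label{change}
\gamma_{k,i}\mapsto\gamma_{k,i}+\big(L_k(x_{k,i})-L_k(x_{k,i}+\theta_{k,i})\big)\beta_{k+1,q(i)}\pmod{w_k}.
\end{equation}

\subsection{The set $A$}
Let $A$ be the Borel set of points which satisfy the following conditions for all $i$, $q$ and $k$.
\begin{enumerate}
\item[(A1)] $\|y_i\|\leq\delta/2$.
\item[(A2)] $\big|\|x_{k,i}\|-1/4\big|\leq1/7200$ and $|\sigma(x_{k,i})|\geq R_k$.
\item[(A3)] Every coordinate of $\beta_{k,q}$ is less than $w_k-hw_{k+1}$.
\item[(A4)] $\|z\beta_{k,1}\|>1/10$ for every integer $z$ with $1/w_k\leq|z|<1/w_{k+1}$.
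\end{enumerate}

\begin{lemma}\label{positive}
If $N$ is large enough, then $\mu(A)>0$.
\end{lemma}

\begin{proof}
Condition (A1) has positive probability and is independent of the others. It is thus enough to show that each of (A2), (A3) and (A4) fails with probability tending to zero as $N\to\infty$.

The expectation of $\|x_{k,i}\|$ is $1/4$, and that of $|\sigma(x_{k,i})|$ is $M_k/30=2R_k$. By Hoeffding's inequality, (A2) fails with probability at most $3\ell\sum_ke^{-\kappa N_k}$, where $\kappa>0$ does not depend on $N$.

Condition (A3) fails with probability at most
\[
\sum_kQN_k\,\frac{hw_{k+1}}{w_k}=\sum_k\frac{Qh}{N_k}=\frac{2Qh}N.
\]

If $|z|w_k\geq1$, then at least half of the interval $[0,|z|w_k)$ is made up of full periods of $\|\cdot\|$, so the expectation of $\|z\beta_{k,1}\|$ is at least $1/8$. Hence $\|z\beta_{k,1}\|\leq1/10$ with probability at most $e^{-N_k/200}$. The number of integers $z$ to be considered for a given $k$ is at most
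\[
2/w_{k+1}\leq2N_k^{2k+2}\leq2\exp\big(3(\log N_k)^2\big),
\]
where we have used that $2^{k+1}\leq N_k$. So (A4) fails with probability at most $2\sum_k\exp(3(\log N_k)^2-N_k/200)$, which also tends to zero.
\end{proof}

We fix such an $N$ for the rest of the paper.

\section{Failure of recurrence}\label{sec:fail}

We now prove that the intersections in Theorem \ref{system} are empty. The following lemma passes confinement from one generation to the next. Throughout this section, frequencies and phases are those of the point $\omega$.

\begin{lemma}\label{step}
Suppose that $\omega$ and $T_i^z\omega$ both belong to $A$. Then, for every $k\geq0$,
\[
\|z\gamma_{k,i}\|\leq\frac1{3600}\quad\Longrightarrow\quad\|z\beta_{k+1,q(i)}\|\leq\delta.
\]
\end{lemma}

Let us first see how the lemma is used. Put $z_i=m+in$, and suppose that $\omega\in A$ and $T_i^{z_i}\omega\in A$ for all $i$. We claim that for every $k\geq0$,
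\begin{equation}\label{own}
\|z_i\beta_{k,q(i)}\|\leq\delta\quad\textrm{for all $i$}.
\end{equation}
For $k=0$, this follows from \eqref{rotate} and from (A1) at the points $\omega$ and $T_i^{z_i}\omega$.

Assume \eqref{own} for some $k$. Since $n=z_{2q}-z_{2q-1}$, we have $\|n\beta_{k,q}\|\leq2\delta$ for every $q$. Since $z_i=z_{2q}+(i-2q)n$ and $|i-2q|<\ell$, it follows that
\begin{equation}\label{all}
\|z_i\beta_{k,q}\|\leq2\ell\delta=\frac1{3600}\quad\textrm{for all $i$ and all $q$}.
\end{equation}
Averaging over $q\neq q(i)$ gives $\|z_i\gamma_{k,i}\|\leq1/3600$, and Lemma \ref{step} yields \eqref{own} for $k+1$.

Thus \eqref{own} and \eqref{all} hold for all $k$. If some $z_i$ were non-zero, then we would have $1/w_k\leq|z_i|<1/w_{k+1}$ for some $k\geq0$, and \eqref{all} with $q=1$ would contradict (A4). Hence all of the $z_i$ vanish, and $m=n=0$.

\begin{proof}[Proof of Lemma \ref{step}]
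We abbreviate $x=x_{k,i}$, $\gamma=\gamma_{k,i}$, $\theta=\theta_{k,i}$ and $u=z\beta_{k+1,q(i)}$. The row sums of $L_k(x)$ are at most $h$, so by (A3) no reduction takes place in \eqref{theta}. Hence
\[
z\theta=z\gamma+L_k(x)u.
\]
By (A2), the rows of $L_k$ occupy certain positions $s_1,\ldots,s_{R_k}\in\sigma(x)$ in the matrix $L_k(x)$. If $s=s_r$, then $\|x_s\|<1/60$, and therefore
\[
\|x_s+z\theta_s\|\geq\|(L_ku)_r\|-\|x_s\|-\|z\gamma_s\|\geq\|x_s\|-\|z\gamma_s\|+\|(L_ku)_r\|-\frac1{30}.
\]
For every other $s$ we have $\|x_s+z\theta_s\|\geq\|x_s\|-\|z\gamma_s\|$. Averaging over all $M_k=60R_k$ positions, we obtain
\[
\|x+z\theta\|\geq\|x\|-\|z\gamma\|+\frac1{60}\Big(\|L_ku\|-\frac1{30}\Big).
\]
On the other hand, \eqref{rotate} and (A2) at the points $\omega$ and $T_i^z\omega$ give $\|x+z\theta\|\leq\|x\|+1/3600$. Consequently,
\[
\|L_ku\|\leq\frac1{30}+60\Big(\frac1{3600}+\frac1{3600}\Big)=\frac1{15},
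\]
and so $\|u\|\leq\delta$ by the choice of $L_k$.
\end{proof}

\section{Hyperfiniteness of the system}\label{sec:hyp}

To complete the proof of Theorem \ref{system}, we approximate the graph of the system by subgraphs of polynomial growth. For $K\geq1$, let
\[
D_{K,i}=\big\{\omega\in X:\sigma(x_{k,i}+\theta_{k,i})=\sigma(x_{k,i})\ \textrm{for all $k\geq K$}\big\},
\]
and let $\cG_K$ be the graph on $X$ which joins $\omega$ to $T_i\omega$ whenever $\omega\in D_{K,i}$.

The coordinates of $\theta_{k,i}$ lie in $[0,w_k)$. Hence a position can enter or leave $\sigma(x_{k,i})$ only if its phase lies in one of two fixed arcs of length $w_k$. Since $w_k\leq4/N_k^2$ for $k\geq1$, we have
\begin{equation}\label{small}
\mu(X\setminus D_{K,i})\leq\sum_{k\geq K}2M_kw_k\leq\sum_{k\geq K}\frac{8Q}{N_k}\longrightarrow0\quad\textrm{as $K\to\infty$}.
\end{equation}

\begin{lemma}\label{growth}
For every $K\geq1$ there is a polynomial $p$ such that every ball of radius $r$ in $\cG_K$ has at most $p(r)$ elements.
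\end{lemma}

\begin{lemma}\label{cut}
For every $K\geq1$ and $\eps>0$ there is a Borel set $Z$ with $\mu(Z)\leq\eps$ such that the components of the graph induced by $\cG_K$ on $X\setminus Z$ have uniformly bounded size.
\end{lemma}

The second lemma, which we derive from the first, implies that the system is hyperfinite. Indeed, by \eqref{small} we can choose $K$ so that $Z'=\bigcup_i(X\setminus D_{K,i})$ has measure at most $\eps$. Every edge of the graph of the system between two points outside $Z'$ is an edge of $\cG_K$. Thus $Z\cup Z'$ has measure at most $2\eps$, and its removal leaves components of uniformly bounded size.

\begin{proof}[Proof of Lemma \ref{growth}]
Fix the center $\omega$ of the ball. We count separately the possible values of the coordinates with $k\geq K$ and of the remaining ones.

The sets $\sigma(x_{k,i})$ with $k\geq K$ do not change along edges of $\cG_K$. By \eqref{change}, neither do the frequencies $\beta_{k,q}$ with $k\geq K$. So the vectors $\theta_{k,i}$ with $k\geq K$ are constant on the ball. At the end of a path of length at most $r$ from $\omega$, the phases with $k\geq K$ therefore equal $x_{k,i}+n_i\theta_{k,i}$, where $n_i\in[-r,r]$ is the signed number of steps taken with $T_i$. This leaves at most $(2r+1)^\ell$ possibilities for all of the coordinates with $k\geq K$ together.

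Only finitely many coordinates remain. Consider the finite list formed by $w_0,\ldots,w_K$ and by the coordinates of the frequencies $\beta_{k,q}$ of $\omega$ with $k\leq K$. Its length depends only on $K$. We say that a real number has \emph{height at most $b$} if it is an integer combination of this list in which the absolute values of the coefficients sum to at most $b$. Define polynomials $b_K,\ldots,b_0$ by
\[
b_K(r)=1\qand b_k(r)=1+r\big(2h\,b_{k+1}(r)+1\big).
\]
We claim that throughout the ball, the coordinates of the frequencies $\beta_{k,q}$ have height at most $b_k(r)$. This is clear for $k=K$. By \eqref{change}, a step in either direction changes a frequency coordinate of generation $k<K$ by a difference of two sums, each of at most $h$ frequency coordinates of generation $k+1$, and then reduces it modulo $w_k$. Since $hw_{k+1}\leq w_k$, the reduction adds $0$ or $\pm w_k$. The claim follows by downward induction on $k$.

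By \eqref{theta}, the coordinates of $\theta_{k,i}$ with $k<K$ then have height at most $b_k(r)+hb_{k+1}(r)+1$ on the ball. By \eqref{rotate}, every coordinate of $y_i$, and of $x_{k,i}$ with $k<K$, differs modulo one from its value at $\omega$ by a number whose height is bounded by a polynomial in $r$. So each of the remaining coordinates takes polynomially many values on the ball, with bounds which do not depend on $\omega$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cut}]
This is the standard ball-growing argument. Write $B(\omega,\rho)$ for the balls of $\cG_K$, and use Lemma \ref{growth} to fix $r\geq1$ with $p(r)<(1+\eps)^r$. A Borel graph of bounded degree has a proper Borel coloring with finitely many colors \cite[Proposition 4.6]{KST}. We can therefore partition $X$ into Borel sets $X_1,\ldots,X_J$ so that distinct points of the same set are at distance greater than $2r$ in $\cG_K$.

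Put $Y_0=X$, and suppose that $Y_{j-1}$ has been defined. For each $\omega\in X_j\cap Y_{j-1}$, let $\rho\in\{0,\ldots,r-1\}$ be least such that
\[
|B(\omega,\rho+1)\cap Y_{j-1}|\leq(1+\eps)\,|B(\omega,\rho)\cap Y_{j-1}|.
\]
Such a radius exists by the choice of $r$. We call $B(\omega,\rho)\cap Y_{j-1}$ a \emph{cell}, and the rest of $B(\omega,\rho+1)\cap Y_{j-1}$ its \emph{shell}. The balls around different points of $X_j$ are disjoint. We obtain $Y_j$ by removing all of these cells and shells from $Y_{j-1}$. All sets involved are Borel, and $Y_J$ is empty.

Let $Z$ be the union of the shells. The unions of a cell with its shell are the classes of a finite Borel subrelation of the measure-preserving orbit relation, and $Z$ occupies a proportion at most $\eps$ of each class. Hence $\mu(Z)\leq\eps$.

When a cell is created, every neighbor of it which has not been removed earlier lies in that cell or in its shell. So no edge of $\cG_K$ joins two different cells. Every component of $X\setminus Z$ is thus contained in a cell, and has at most $p(r)$ elements.
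\end{proof}

\begin{thebibliography}{99}

\bibitem{BL96} V. Bergelson and A. Leibman, \emph{Polynomial extensions of van der Waerden's and Szemer\'edi's theorems}, J. Amer. Math. Soc. \textbf{9} (1996), 725--753.

\bibitem{BL02} V. Bergelson and A. Leibman, \emph{A nilpotent Roth theorem}, Invent. Math. \textbf{147} (2002), 429--470.

\bibitem{CF} Q. Chu and N. Frantzikinakis, \emph{Pointwise convergence for cubic and polynomial multiple ergodic averages of non-commuting transformations}, Ergodic Theory Dynam. Systems \textbf{32} (2012), 877--897.

\bibitem{CFW} A. Connes, J. Feldman and B. Weiss, \emph{An amenable equivalence relation is generated by a single transformation}, Ergodic Theory Dynam. Systems \textbf{1} (1981), 431--450.

\bibitem{Fr} N. Frantzikinakis, \emph{Some open problems on multiple ergodic averages}, Bull. Hellenic Math. Soc. \textbf{60} (2016), 41--90; arXiv:1103.3808.

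\bibitem{FZ} N. Frantzikinakis and P. Zorin-Kranich, \emph{Multiple recurrence for non-commuting transformations along rationally independent polynomials}, Ergodic Theory Dynam. Systems \textbf{35} (2015), 403--411.

\bibitem{Ga} R. G. Gallager, \emph{Low-density parity-check codes}, IRE Trans. Inform. Theory \textbf{8} (1962), 21--28.

\bibitem{Ho} W. Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{KST} A. S. Kechris, S. Solecki and S. Todorcevic, \emph{Borel chromatic numbers}, Adv. Math. \textbf{141} (1999), 1--44.

\bibitem{Kr} I. K\v{r}\'i\v{z}, \emph{Large independent sets in shift-invariant graphs: solution of Bergelson's problem}, Graphs Combin. \textbf{3} (1987), 145--158.

\bibitem{Le} A. Leibman, \emph{Multiple recurrence theorem for measure preserving actions of a nilpotent group}, Geom. Funct. Anal. \textbf{8} (1998), 853--931.

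\bibitem{Ne} B. H. Neumann, \emph{Some remarks on infinite groups}, J. London Math. Soc. \textbf{12} (1937), 120--127.

\bibitem{OW} D. S. Ornstein and B. Weiss, \emph{Ergodic theory of amenable group actions. I: The Rohlin lemma}, Bull. Amer. Math. Soc. (N.S.) \textbf{2} (1980), 161--164.

\bibitem{Ru} I. Z. Ruzsa, \emph{Essential components}, Proc. London Math. Soc. (3) \textbf{54} (1987), 38--56.

\end{thebibliography}

\end{document}
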